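\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[hypertexnames=false,colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Alt}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
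\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\trans}{^\top}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\KL}{KL}

\begin{document}
\title{An independence principle for Schott's statistic with arbitrary marginals in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schott's statistic is the squared Frobenius norm of the correlation matrix of $n$ observations on $p$ variables. We assume only that the variables are independent and that the observations of each one are exchangeable. We prove that, given the order statistics, its distribution is within $Cn^{-1/2}(\log n)^{7/2}$, in Kolmogorov distance, of the distribution it would have if all $\binom p2$ sample correlations were independent. The constant is absolute and the exponent $1/2$ is optimal. There is no condition on $p$, on moments, tails, symmetry or ties, and the marginals may differ and depend on $n$. We deduce a two-sided Berry--Esseen bound in terms of an explicit function of the data, and with it a necessary and sufficient condition for the central limit theorem. The normal approximation is valid uniformly over all marginals exactly when $p/n\to\infty$.
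\end{abstract}

\noindent\textbf{Keywords:} Berry--Esseen bound, Heavy-tailed data, High-dimensional inference, Random permutations, Schott's statistic

\medskip
\noindent\textbf{Mathematics Subject Classification:} 62H10, 60F05, 60B15

\section{Introduction}
Let $n$ observations be made on $p$ variables, and let $\X_i\in\mR^n$ list the observed values of the $i$th variable. We are concerned with the null hypothesis
\[
H_0:\ \text{the $p$ variables are independent}.
\]
With $\bar X_i$ the mean of the entries of $\X_i$, put
\[
\Y_i=(Y_{i1},\dots,Y_{in})\trans=\frac{\X_i-\bar X_i\one_n}{\|\X_i-\bar X_i\one_n\|},\qquad r_{ij}=\Y_i\trans\Y_j .
\]
Then $\R=(r_{ij})$ is Pearson's correlation matrix, and the test of \citet{schott2005} is based on
\[
T=\tr(\R^2)=p+2\sum_{i<j}r_{ij}^2 .
\]
Schott proved a central limit theorem (CLT) for Gaussian data with $p\asymp n$. Our starting point is its recent extension to heavy tails.

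\begin{theorem}[Theorem 2.5 of \citealt{chen2026}]\label{thm:CPW}
Let all $np$ entries be i.i.d.\ and regularly varying with index $\alpha>0$, and let $n,p\to\infty$. Suppose that $p^2$ grows faster than $n$ if $\alpha<2$, than $n^{\alpha-1+\epsilon}$ if $2\le\alpha\le3$, and than $n^{5-\alpha+\epsilon}$ if $3<\alpha\le5$, for some $\epsilon>0$. Then, for an explicit sequence $V_n(\alpha)$,
\[
\frac{T-p-p(p-1)/(n-1)}{\sqrt{V_n(\alpha)}}\stackrel{d}{\to}N(0,1).
\]
\end{theorem}

The original statement has slowly varying factors in place of $n^\epsilon$. The same paper treats the uncentered statistic for symmetric entries and estimates the variance consistently. Earlier, \citet{chang2017} had allowed any growth of $p$ for Gaussian data. For $p\asymp n$, \citet{gao2017} needed four moments, and \citet{li2024} showed that, among regularly varying laws with $2<\alpha\le4$, the classical CLT for linear spectral statistics holds exactly when $x^3P(|X|>x)\to0$.

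The closest later work is that of \citet{heiny2026}, on the uncentered statistic with i.i.d.\ symmetric regularly varying entries. They remove the growth condition for $\alpha>3$. For $\alpha\in(0,3)\setminus\{2\}$ they obtain a Gaussian limit above a critical dimension and a limit of Poisson type at that dimension.

These heavy-tailed results concern one fixed law shared by all variables, and each regime is analyzed through the moments of self-normalized variables. The null hypothesis, however, says nothing about the marginals. We prove a single finite-sample theorem that holds for all of them and at every scale: \emph{given the order statistics, $T$ is distributed almost as if the $r_{ij}$ were independent}. This is not a statement about the joint law of the $r_{ij}$. For generic data with given order statistics, $r_{12}$ and $r_{23}$ determine $r_{13}$.

The proof uses no moments of the data. Given the order statistics, $r_{ij}$ is a function of $g_ig_j^{-1}$, where $g_1,\dots,g_p$ are independent uniform permutations. We make the pairs independent by a sequence of steps, each involving only three permutations with product the identity. We show that the cost of a step is about $n^{-1/2}$ times a mutual information. In a suitable random order, these informations add up to a power of $\log n$. The three-permutation estimate builds on the work of \citet{gowers2008} and \citet{eberhard2016} on product mixing. In particular, the use of the inequality of \citet{carlen2006} on the standard representation comes from Eberhard's paper.

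The results are the following.
\begin{enumerate}
\item The law of $T$ is within $Cn^{-1/2}(\log n)^{7/2}$ of that of the corresponding sum of independent variables, uniformly in $p$ and in the data (Theorem \ref{thm:main}). The power of $n$ cannot be improved.
\item The distance from the standardized statistic to $N(0,1)$ is bounded above and below by the mean of an explicit statistic $L$, up to small additive errors. The CLT holds if and only if $L\to0$ in probability (Theorem \ref{thm:clt}). Theorem \ref{thm:CPW} is a special case (Corollary \ref{cor:det}).
\item For all marginals that distance is at most $C(n/p+n^{-1/2})$, and $p/n\to\infty$ is the exact condition for uniform validity (Theorem \ref{thm:unif}).
\end{enumerate}

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, and $\cN$ is a standard normal variable. We write $d(U,V)=\sup_x|P(U\le x)-P(V\le x)|$, and $d_\cF$ for the same distance between conditional laws given $\cF$. The symmetric and alternating groups on $[n]=\{1,\dots,n\}$ are $\Sym_n$ and $\Alt_n$. We set
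\[
\delta_n=n^{-1/2}(\log n)^{7/2}.
\]

\section{Main results}

\begin{assumption}\label{ass}
We have $n\ge6$ and $p\ge3$. The vectors $\X_1,\dots,\X_p$ are independent. Each has exchangeable entries, which are almost surely not all equal.
\end{assumption}

For i.i.d.\ observations this is just $H_0$, once constant vectors have been discarded. Conditioning on which vectors are constant preserves independence and exchangeability. In limit statements, the laws of the $\X_i$ may change arbitrarily with $n$ and $p$.

\subsection{Approximation by independent summands}
Let $\y_i=(y_{i1},\dots,y_{in})\trans$ be the increasing rearrangement of $\Y_i$, and let $\cF=\sigma(\y_1,\dots,\y_p)$. We may represent the data as $Y_{ik}=y_{i,g_i(k)}$, where the $g_i$ are i.i.d.\ uniform on $\Sym_n$ and independent of $\cF$. Then
\[
r_{ij}=\rho_{ij}(g_ig_j^{-1}),\qquad \rho_{ij}(g)=\sum_{k=1}^ny_{i,g(k)}\,y_{jk}.
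\]
Give every pair $i<j$ its own independent uniform permutation $g_{ij}$, and define
\[
T^*=p+2\sum_{i<j}\rho_{ij}(g_{ij})^2 .
\]
Given $\cF$, the summands of $T^*$ are independent, and each has the law of the corresponding summand of $T$.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, almost surely
\[
d_\cF(T,T^*)\le C\,\frac{(\log n)^{7/2}}{\sqrt n},
\]
and hence $d(T,T^*)\le C\delta_n$. If $p\ge n^{3/2}$, the logarithmic factor can be dropped. Conversely, for each large $n$ there are a dimension $p$ and data with i.i.d.\ Pareto entries such that $d(T,T^*)\ge cn^{-1/2}$.
\end{theorem}

The Kolmogorov distance is invariant under increasing maps. So, as $n\to\infty$, the statistics $T$ and $T^*$ have the same limit laws under every deterministic or $\cF$-measurable normalization, whether or not the variance gives the right scale. This holds for bounded $p$ as well. The limit theory of $T$ is thereby reduced to the classical theory of independent summands.

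\begin{remark}[Role of the conditioning]
The summands of $T^*$ cannot be replaced by unconditionally independent copies. Call a uniformly random standard basis vector of $\mR^n$ a \emph{spike}. Let $p=3$, and let each $\X_i$ be a spike or a standard Gaussian vector, with probability $1/2$ each. Then $\sum_{i<j}r_{ij}^2$ has an atom at $3/(n-1)^2$ whose mass tends to $1/8$. For three independent copies of $r_{12}^2$, the mass tends to $1/64$.
\end{remark}

\begin{remark}[Scope]
We do not know whether the logarithm can be removed for $p<n^{3/2}$, and the constant given by our proof is very large. For $p\le n^2$ the proof does not use the centering, so the bound $C\delta_n$ then holds for the uncentered statistic too.
\end{remark}

\subsection{Necessary and sufficient conditions for the CLT}
Put
\[
\kappa_i=\sum_{k=1}^nY_{ik}^4,\qquad u_i=\frac{n\kappa_i-1}{n-2},\qquad v_i=\frac{n-2}{n-1}-u_i,
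\]
\[
\sigma_{ij}^2=\frac{u_iu_j}{n-1}+\frac{2v_iv_j}{n(n-3)},\qquad \sigma^2=\sum_{i<j}\sigma_{ij}^2 .
\]
The permutation moments of a correlation coefficient go back to \citet{pitman1937}. We need them in the following form.

\begin{proposition}\label{prop:var}
Under Assumption \ref{ass}, we have $u_i,v_i\in[0,1]$ and
\[
\E(T\mid\cF)=p+\frac{p(p-1)}{n-1},\qquad \var(T\mid\cF)=4\sigma^2,\qquad \sigma\ge \frac{cp}{n}.
\]
\end{proposition}

With $\psi(u)=|u|^3/(1+|u|)$, define
\[
W=\frac{T-p-p(p-1)/(n-1)}{2\sigma},\qquad
L=\frac1n\sum_{i<j}\sum_{k,l=1}^n\psi\!\left(\frac{Y_{ik}^2Y_{jl}^2}{\sigma}\right).
\]
Both are computed from the data, and $L$ is $\cF$-measurable. It measures the effect of two large entries falling in the same observation.

\begin{theorem}\label{thm:clt}
Under Assumption \ref{ass}, with $\varepsilon=\delta_n+1/p$, we have $d_\cF(W,\cN)\le C(L+\varepsilon)$ and
\begin{equation}\label{eq:two}
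c\,\E L-C\varepsilon\ \le\ d(W,\cN)\ \le\ C\,\E L+C\varepsilon .
\end{equation}
Moreover, if $n,p\to\infty$ at any relative rate, then
\begin{itemize}
\item[(i)] $W\stackrel{d}{\to}N(0,1)$ if and only if $L\stackrel{P}{\to}0$;
\item[(ii)] $(T-\E T)/\sqrt{\var(T)}\stackrel{d}{\to}N(0,1)$ if and only if $L\stackrel{P}{\to}0$ and $\sigma^2/\E\sigma^2\stackrel{P}{\to}1$.
\end{itemize}
\end{theorem}

Lower bounds of this kind for independent sums go back to \citet{hall1984}. Here we must also exclude cancellation between different values of the order statistics. The next result concerns the least favorable marginals.

\begin{theorem}\label{thm:unif}
Under Assumption \ref{ass},
\begin{equation}\label{eq:unif}
d_\cF(W,\cN)\le C\left(\frac1\sigma+\frac1{\sqrt n}\right)\le C\left(\frac np+\frac1{\sqrt n}\right).
\end{equation}
For all $n$ and $p$ there are data satisfying Assumption \ref{ass} with $d(W,\cN)\ge c\min(1,n/p)-C\varepsilon$. Hence, as $n,p\to\infty$, the CLT for $W$ holds uniformly over all such data if and only if $p/n\to\infty$.
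\end{theorem}

\subsection{Deterministic and plug-in normalizations}
Let
\[
K=\sum_{i=1}^p\kappa_i,\qquad\beta=\E K,\qquad V_n=\frac{2\beta^2}{n}+\frac{4p^2}{n^2},\qquad \widehat V=\frac{2K^2}{n}+\frac{4p^2}{n^2}.
\]
The estimator $\widehat V$ is that of \citet{chen2026}.

\begin{corollary}\label{cor:det}
Let Assumption \ref{ass} hold, let $n,p\to\infty$, and suppose that
\begin{equation}\label{eq:cond}
\min\left(V_n^{-1},\ n\beta^2/p^2\right)\to0 .
\end{equation}
Then $W$, $(T-\E T)/\sqrt{V_n}$ and $(T-\E T)/\sqrt{\widehat V}$ all converge in distribution to $N(0,1)$.
\end{corollary}

For i.i.d.\ regularly varying entries, the moment asymptotics of \citet{chen2026} give $V_n\sim V_n(\alpha)$. Their growth conditions for $\alpha<3$ say that $V_n\to\infty$, and their condition for $\alpha=3$ implies \eqref{eq:cond}. For $\alpha>3$ one always has $n\beta^2/p^2\to0$. Thus Corollary \ref{cor:det} contains their Theorems 2.5 and 2.6, with no growth condition when $\alpha>3$.

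\section{Application}
Consider the test of $H_0$ that rejects when $W$ exceeds a standard normal quantile. By Theorem \ref{thm:clt}, its conditional size differs from the nominal level by at most $C(L+\varepsilon)$, and $L$ is observable. If $n\to\infty$ and $p/n\to\infty$, the test is asymptotically valid whatever the marginals.

\subsection{Variables with different tails}
Let $p\asymp n$, with $m$ Cauchy variables and $p-m$ Gaussian variables. We have $\E\kappa_i\le3/n$ for a Gaussian variable, and $\E\kappa_i\to1/2$ for a Cauchy variable \citep{chen2026}. So $cm\le\beta\le m+C$, and Corollary \ref{cor:det} gives the CLT if $m/\sqrt n$ tends to $0$ or to $\infty$.

Suppose instead that $m\asymp\sqrt n$. With probability tending to one, $\sigma\le C$ and at least $cm$ variables satisfy $\max_kY_{ik}^2\ge\kappa_i\ge c$. Then $L\ge cm^2/n\ge c$, and the CLT fails. Thus the CLT holds when all variables are Gaussian and when all are Cauchy, but a fraction of order $n^{-1/2}$ of Cauchy variables destroys it.

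\subsection{Discrete data and ranks with ties}
Assumption \ref{ass} allows ties and sparse counts. It is also preserved when each $\X_i$ is replaced by its vector of midranks. All the results above therefore apply to the sum of squared Spearman correlations, with arbitrary ties.

\section*{Appendix}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thesection}{A\arabic{section}}
Sections \ref{sec:three} and \ref{sec:pairs} concern random permutations only. The results of Section 2 are proved in Sections \ref{sec:proofmain} and \ref{sec:proofclt}.

\section{Three permutations with product the identity}\label{sec:three}
The norm $\|\cdot\|_2$ on a finite group refers to the uniform probability measure, and $\|\cdot\|_1$ is the sum of the absolute values of the entries of an array. We write $I(\cdot\,;\cdot)$ for mutual information and $\KL$ for relative entropy. The irreducible representations of $\Sym_n$ are indexed by partitions $\lambda$ of $n$ and have dimensions $d_\lambda$. We use three known facts.

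\begin{lemma}[\citealt{gowers2008}; see Section 3 of \citealt{eberhard2016}]\label{lem:gowers}
Let $x,y$ be independent and uniform on a finite group. If $h$ is a linear combination of matrix entries of irreducible representations of dimension at least $d_0$, then for all functions $u,v$,
\[
\big|\E\,u(x)v(y)h((xy)^{-1})\big|\le d_0^{-1/2}\|u\|_2\|v\|_2\|h\|_2 .
\]
\end{lemma}

Indeed, the expectation is $\sum_\lambda d_\lambda\tr(\hat u(\lambda)\hat v(\lambda)\hat h(\lambda))$, and the bound follows from the Cauchy--Schwarz inequality and Parseval's identity.

\begin{lemma}[\citealt{carlen2006}; Theorem 4.2 of \citealt{eberhard2016}]\label{lem:cll}
If $\mu$ is a probability measure on $\Sym_s$ and $\mu_v$ is the law of $x(v)$ under $\mu$, then $\sum_{v=1}^s\KL(\mu_v\,\|\,\mathrm{uniform})\le2\KL(\mu\,\|\,\mathrm{uniform})$.
\end{lemma}

\begin{lemma}[\citealt{rasala1977}; see also \citealt{ellis2011}]\label{lem:dim}
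For each $k$ there is $c_k>0$ such that $d_\lambda\ge c_kn^{k+1}$ whenever all rows and columns of $\lambda$ are shorter than $n-k$.
\end{lemma}

A \emph{channel} is a map $a$ from a group to the probability vectors on a finite set. Its \emph{output} is a random variable $A$ with conditional law $a(x)$ given $x$. We write $I(a)=I(A;x)$ for uniform $x$. Put $\gamma=\sqrt{(\log n)/n}$.

\begin{proposition}\label{prop:three}
Let $x,y$ be independent and uniform on $\Alt_n$, and let $z=(xy)^{-1}$. For channels $a,b,m$ on $\Alt_n$ with at most $n^{10}$ outputs each,
\[
\big\|\E[a(x)\otimes b(y)\otimes m(z)]-\E a\otimes\E b\otimes\E m\big\|_1\le C\gamma\,\big(I(a)+I(b)\big)+Cn^{-5}.
\]
\end{proposition}

\begin{proof}
We may assume that $n$ is large. Extend each channel to $\Sym_n$ by setting it equal to its mean on odd permutations. This preserves the mean and halves the information. For $x,y$ independent and uniform on $\Sym_n$ and any vector-valued function $h$, let
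\[
D(h)=\E\big[(a(x)-\E a)\otimes(b(y)-\E b)\otimes h((xy)^{-1})\big].
\]
The map $D$ is linear, vanishes on constants, and depends only on the values of $h$ on $\Alt_n$. Since $x$, $y$ and $(xy)^{-1}$ are pairwise independent, the quantity to be bounded is $4\|D(m)\|_1$.

\emph{Step 1: one fixed point.} Let $x,y,z$ be three independent uniform elements of $\Sym_s$, and let $a',b',m'$ be channels on $\Sym_s$. With $\fix$ denoting the number of fixed points, we claim that
\begin{equation}\label{eq:one}
\big\|\E[(\fix(xyz)-1)\,a'(x)\otimes b'(y)\otimes m'(z)]\big\|_1\le8s^{-3/2}\sqrt{I(a')I(b')I(m')}.
\end{equation}
The matrices $\Gamma_x=(\one\{x(v)=u\}-1/s)_{u,v}$ satisfy $\Gamma_x\Gamma_y=\Gamma_{xy}$ and $\tr\Gamma_x=\fix(x)-1$. So the expectation in \eqref{eq:one} is $\sum_{u,v,w}\hat a_{uv}\otimes\hat b_{vw}\otimes\hat m_{wu}$, where
\[
\hat a_{uv}=s^{-1}\big(\E[a'(x)\mid x(v)=u]-\E a'\big),
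\]
and $\hat b,\hat m$ are defined likewise. Let $A'$ be the output of $a'$. Pinsker's inequality, followed by Lemma \ref{lem:cll} for the conditional law of $x$ given $A'$, yields
\[
\sum_{u,v}\|\hat a_{uv}\|_1^2\le\frac2s\sum_vI(A';x(v))\le\frac4sI(a').
\]
The trace of a product of three matrices is at most the product of their Frobenius norms. This proves \eqref{eq:one}.

\emph{Step 2: half of the points.} For $t<n$, let $U$ be a uniform $t$-subset of $[n]$, and let $w$ be uniform among the permutations that fix each point of $U$. Define $(Q_th)(g)=\E h(gw)$. Let $P_t$ be the law under which $x,y$ are independent and uniform on $\Sym_n$, independent of $(U,w)$, and $z=(xy)^{-1}w$. Equivalently, given $U$, the triple $(x,y,z)$ is uniform subject to $xyz$ fixing each point of $U$.

Let $\cG$ be generated by $U$ and by the values $z(u)$ and $yz(u)$, $u\in U$. Given $\cG$, the remaining parts of $z,y,x$ are independent uniform bijections
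\[
U^c\to(zU)^c,\qquad(zU)^c\to(yzU)^c,\qquad(yzU)^c\to U^c.
\]
We identify them with elements of $\Sym_s$, $s=n-t$. To pass from $P_t$ to $P_{t+1}$, choose a uniform point of $U^c$ and condition on its being fixed by $xyz$. This event has probability $1/s$ given $\cG$. Thus the law of $(x,y,z)$ under $P_{t+1}$ is obtained by weighting $P_t$ by the number of fixed points of $xyz$ in $U^c$.

Let $m'$ be any channel on $\Sym_n$ with at most $n^{10}$ outputs, and apply \eqref{eq:one} given $\cG$. The conditional information of $m'$ is at most $10\log n$. That of $a$ has mean $I(A;x\mid\cG)$, which is at most $I(a)$, because $x$ is uniform under $P_t$ and $A$ is independent of $\cG$ given $x$. The same holds for $b$. Therefore
\[
\big\|(\E_{P_{t+1}}-\E_{P_t})[a(x)\otimes b(y)\otimes m'(z)]\big\|_1\le C(n-t)^{-3/2}\sqrt{\log n}\,\big(I(a)+I(b)\big).
\]
Under $P_0$ the three permutations are independent. Sum over $t<t_0=\lfloor n/2\rfloor$ and write $Q=Q_{t_0}$. Using pairwise independence again, we get
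\begin{equation}\label{eq:half}
\|D(Qm')\|_1\le C\gamma\,\big(I(a)+I(b)\big).
\end{equation}

\emph{Step 3: removing $Q$.} The law of $w$ is invariant under conjugation. So $Q$ acts on the $\lambda$-isotypic component of $L^2(\Sym_n)$ as a scalar $\theta_\lambda\in[0,1]$, and $d_\lambda\theta_\lambda$ is the dimension of the space of $\Sym_{n-t_0}$-invariant vectors in the representation $\lambda$. By the branching rule, this is the number of standard tableaux of shape $\lambda$ with $1,\dots,n-t_0$ in the first row.

Let $\cL$ be the set of partitions with $\lambda_1\ge n-70$, let $\cL'$ be the set of their conjugates, and let $\cH$ contain all other partitions. Denote the corresponding orthogonal projections by $\Pi_\cL,\Pi_{\cL'},\Pi_\cH$. The size of $\cL$ is bounded. If $\lambda=(n-k,\bar\lambda)\in\cL$, then
\[
d_\lambda\theta_\lambda=\binom{t_0}{k}d_{\bar\lambda},\qquad d_\lambda\le\binom nkd_{\bar\lambda},
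\]
so $\theta_\lambda\ge3^{-70}$. On $\cL'$ we have $\theta_\lambda=0$. Consequently the operator
\[
\Phi=\mathrm{Id}-\prod_{\lambda\in\cL}(\mathrm{Id}-Q/\theta_\lambda)=\sum_{j\ge1}c_jQ^j
\]
has $\sum_j|c_j|\le C$, acts as the identity on $\cL$, and vanishes on $\cL'$. Each $Q^{j-1}m$ is a channel. Hence \eqref{eq:half} gives $\|D(\Phi m)\|_1\le C\gamma(I(a)+I(b))$.

The function $m_0=m-\E m$ vanishes on odd permutations, so $m_0=\sgn\cdot m_0$ and $\Pi_{\cL'}m_0=\sgn\cdot\Pi_\cL m_0$. It follows that $D(\Pi_{\cL'}m_0)=D(\Pi_\cL m_0)$. Since $\Phi m_0=\Pi_\cL m_0+\Pi_\cH\Phi m_0$, we obtain
\[
D(m)=2D(\Phi m)+D\big(\Pi_\cH(m_0-2\Phi m_0)\big).
\]
The last array has at most $n^{30}$ entries. By Lemmas \ref{lem:gowers} and \ref{lem:dim}, each is at most $Cn^{-71/2}$ in absolute value. This completes the proof.
\end{proof}

We now pass to real variables. Let $A$ take finitely many values and have distribution function $F$. Let $A^+$ be the smallest of the quantiles $F^{-1}(j/n^5)$, $1\le j\le n^5$, that is at least $A$, and let $A^-=-(-A)^+$. Then $A^-\le A\le A^+$ and $d(A^\pm,A)\le n^{-5}$. The \emph{label} $[A]=(A^-,A^+)$ is a function of $A$ with at most $n^{10}$ values.

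\begin{lemma}\label{lem:real}
Let $x,y,z$ be as in Proposition \ref{prop:three}. Let $A,B,M$ be conditionally independent real outputs of channels applied to $x,y,z$, with any finite number of values. If $A',B',M'$ are independent and have the same marginal laws, then
\[
d(A+B+M,\ A'+B'+M')\le C\gamma\,\big(I([A];x)+I([B];y)\big)+Cn^{-5}.
\]
\end{lemma}

\begin{proof}
Let $\eta$ be the bound of Proposition \ref{prop:three} for the three labels. Then
\begin{align*}
P(A+B+M\le s)&\ge P(A^++B^++M^+\le s)\\
&\ge P\big((A')^++(B')^++(M')^+\le s\big)-\eta\ \ge\ P(A'+B'+M'\le s)-\eta-3n^{-5}.
\end{align*}
The opposite inequality follows in the same way from $A^-,B^-,M^-$.
\end{proof}

\section{Sums over pairs of permutations}\label{sec:pairs}

\begin{proposition}\label{prop:pairs}
Let $p\le n^2$, and let $f_{ij}:\Alt_n\to\mR$, $1\le i<j\le p$, be arbitrary functions. If all $g_i$ and $g_{ij}$ are independent and uniform on $\Alt_n$, then
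\[
d\Big(\sum_{i<j}f_{ij}(g_ig_j^{-1}),\ \sum_{i<j}f_{ij}(g_{ij})\Big)\le C\delta_n .
\]
\end{proposition}

\begin{proof}
Put $f_{ji}(g)=f_{ij}(g^{-1})$. For $V\subset[p]$, let $S_V$ be the sum in which the pairs inside $V$ use $g_ig_j^{-1}$ and all other pairs use $g_{ij}$. We have to compare $S_{\{1\}}$ with $S_{[p]}$. It suffices to show that, if $1\le k=|V|<p$, then some $v\notin V$ satisfies
\begin{equation}\label{eq:vertex}
d(S_V,S_{V\cup\{v\}})\le\frac{C\gamma(\log n)^2}{p-k}+Cpn^{-5}.
\end{equation}
Indeed, adding one index at a time then gives a total of at most $C\gamma(\log n)^3+Cp^2n^{-5}\le C\delta_n$.

\emph{Step 1: interpolation by partitions.} Fix $V$. Let $\mathbf g=(g_{il})_{i\in V,\,l\notin V}$ be an i.i.d.\ uniform array in $\Alt_n$. For a partition $\cP$ of $V$, put $\Omega=V^c\times\cP$, and take further independent uniform elements $h_\omega$, $\omega\in\Omega$. For $\omega=(l,b)\in\Omega$, $J\subset\Omega$ and $v\notin V$, define
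\[
U_{\omega}=\sum_{i\in b}f_{il}(g_{il}h_{\omega}^{-1}),\qquad U_J=\sum_{\omega\in J}U_\omega,\qquad
Z_{v,\cP}=\sum_{\{i,j\}\subset V}f_{ij}(g_{iv}g_{jv}^{-1})+U_\Omega .
\]
Whatever $\cP$ is, the arguments $g_{il}h_\omega^{-1}$ with $l\ne v$ are i.i.d.\ uniform and independent of all variables indexed by $v$. Add to $Z_{v,\cP}$ an independent copy of $\sum_{\{i,j\}\subset V^c}f_{ij}(g_{ij})$. The result has the law of $S_V$ if $\cP$ consists of singletons, and that of $S_{V\cup\{v\}}$ if $\cP=\{V\}$. Adding an independent variable does not increase $d$. So it is enough to compare $Z_{v,\cP}$ for these two partitions.

\emph{Step 2: the total information.} For $\omega\in\Omega$, set
\[
\iota_\omega(\cP)=\E\,I([U_J];h_\omega).
\]
Here the label and the information are computed for fixed $\mathbf g$ and $J$, and the expectation is over $\mathbf g$ and a uniformly random subset $J$ of $\Omega$. These numbers do not depend on the choice of $v$. As the $h_\omega$ are independent, $\sum_\omega I([U_J];h_\omega)$ is at most the entropy of $[U_J]$. Hence
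\begin{equation}\label{eq:budget}
\sum_{l\notin V}\sum_{b\in\cP}\iota_{(l,b)}(\cP)\le10\log n .
\end{equation}

\emph{Step 3: merging two blocks.} Let $\cP'$ arise from $\cP$ by merging the blocks $b$ and $b'$. We claim that
\begin{equation}\label{eq:merge}
d(Z_{v,\cP},Z_{v,\cP'})\le C\gamma\,\big(\iota_{(v,b)}(\cP)+\iota_{(v,b')}(\cP)\big)+Cn^{-5}.
\end{equation}
Let $z$ be a new independent uniform element of $\Alt_n$. Replace $g_{iv}$ by $g_{iv}z$ for every $i\in b$. This does not change the law of $\mathbf g$. Let $M(z)$ be the first sum in $Z_{v,\cP}$ after the replacement. In the terms of the block $b$, the factor $z$ can be absorbed by changing $h_{(v,b)}$ to $h_{(v,b)}z^{-1}$.

It follows that both $Z_{v,\cP}$ and $Z_{v,\cP'}$ have the law of $M(z)+U_\Omega$, with $\Omega=V^c\times\cP$ and with the following two choices:
\begin{itemize}
\item for $\cP$, the elements $h_{(v,b')}$, $h_{(v,b)}$ and $z$ are independent;
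\item for $\cP'$, we have $h_{(v,b')}=h$ and $h_{(v,b)}=hz^{-1}$, with $h$ uniform and independent of $z$.
\end{itemize}
Put $x=h_{(v,b')}^{-1}$ and $y=h_{(v,b)}$. In the second case, $x$ and $y$ are independent and uniform, and $z=(xy)^{-1}$.

Now fix $\mathbf g$ and a set $J$ with $(v,b')\in J$ and $(v,b)\notin J$. Then $A=U_J$ and $B=U_{\Omega\setminus J}$ are outputs of channels applied to $x$ and $y$. They are conditionally independent, since they use disjoint sets of the remaining $h_\omega$. By Lemma \ref{lem:real}, the two conditional laws of $M(z)+U_\Omega$ given $\mathbf g$ are at distance at most
\[
C\gamma\,\big(I([U_J];h_{(v,b')})+I([U_{\Omega\setminus J}];h_{(v,b)})\big)+Cn^{-5}.
\]
Average over $\mathbf g$ and over the admissible sets $J$, which form one quarter of all subsets of $\Omega$. This proves \eqref{eq:merge}.

\emph{Step 4: the order of merging.} Let $\cP_k$ be the partition into singletons. Obtain $\cP_{j-1}$ from $\cP_j$ by merging a uniformly chosen pair of blocks, as in the coalescent of \citet{kingman1982}. Let $v$ be uniform in $V^c$ and independent of this chain. Each of the $j$ blocks of $\cP_j$ is merged with probability $2/j$. By \eqref{eq:budget} and \eqref{eq:merge}, the mean over $v$ of $d(S_V,S_{V\cup\{v\}})$ is therefore at most
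\[
\sum_{j=2}^k\left(\frac{C\gamma\log n}{j\,(p-k)}+Cn^{-5}\right).
\]
Since $k\le n^2$, some $v$ satisfies \eqref{eq:vertex}.
\end{proof}

Proposition \ref{prop:pairs} is false on $\Sym_n$, as $f_{ij}=\sgn$ shows. For correlations, the next lemma removes this obstacle. The combination of integer weights with Fourier inversion follows \citet{gopalan2018}.

\begin{lemma}\label{lem:parity}
Let $\rho(g)=\sum_ka_{k,g(k)}$ for a real $n\times n$ matrix $(a_{kl})$, and let $g$ be uniform on $\Sym_n$. The law of $\rho(g)^2$ given either value of $\sgn(g)$ is within Kolmogorov distance $Cn^{-5}$ of its unconditional law.
\end{lemma}

\begin{proof}
The event $\{\rho^2\le s\}$ is a difference of two nested events of the form $\{\rho\le s'\}$. So it suffices to bound $|\E\sgn(g)\one\{\rho(g)\le s\}|$. Let $\epsilon_g=-1$ if $\rho(g)\le s$, and $\epsilon_g=1$ otherwise. Shifting and scaling the entries $a_{kl}$ shows that the linear system
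\[
\epsilon_g\sum_ka'_{k,g(k)}\ge1,\qquad g\in\Sym_n,
\]
has a solution. It has $n^2$ unknowns and coefficients in $\{0,\pm1\}$. Apply Cramer's rule on a minimal face of the solution set and clear the denominator. This gives an integer solution with $|a'_{kl}|\le(n^2)!$.

Put $\rho'(g)=\sum_ka'_{k,g(k)}$ and $B=n\,(n^2)!$. Then
\[
\one\{\rho(g)\le s\}=\one\{\rho'(g)\le0\}=\int_0^1e^{2\pi\mathrm it\rho'(g)}\sum_{j=0}^Be^{2\pi\mathrm ijt}\,dt .
\]
The Dirichlet kernel here has $L^1$ norm at most $C\log B\le Cn^3$. By Hadamard's inequality,
\[
\big|\E\sgn(g)e^{2\pi\mathrm it\rho'(g)}\big|=\frac{|\det(e^{2\pi\mathrm ita'_{kl}})_{k,l}|}{n!}\le\frac{n^{n/2}}{n!}.
\]
Finally, $n^3n^{n/2}/n!\le Cn^{-5}$.
\end{proof}

\section{Proofs for the independence principle}\label{sec:proofmain}
In this section all expectations are conditional on $\cF$.

\begin{proof}[Proof of Proposition \ref{prop:var}]
Let $\bH=\mathbf I_n-\one_n\one_n\trans/n$ and $\A_i=\y_i\y_i\trans-\bH/(n-1)$. Then $\|\A_i\|_F^2=(n-2)/(n-1)$. Moreover, $\rho_{ij}(g)^2-1/(n-1)$ is the inner product of $\A_j$ with $\A_i$ conjugated by the permutation matrix of $g$.

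The $\A_i$ lie in the space of symmetric matrices with zero trace and zero row sums. Under $\Sym_n$, this space is the orthogonal sum of the irreducible representations $(n-1,1)$ and $(n-2,2)$, of dimensions $n-1$ and $n(n-3)/2$. The first consists of the matrices $\bH\bD\bH$ with $\bD$ diagonal and traceless. Since
\[
\|\bH\bD\bH\|_F^2=(1-2/n)\|\bD\|_F^2,\qquad\tr(\A_i\bH\bD\bH)=\sum_kD_{kk}\,(y_{ik}^2-1/n),
\]
the two components of $\A_i$ have squared norms $u_i$ and $v_i$. Schur's orthogonality relations now give $\E r_{ij}^2=1/(n-1)$ and $\var(r_{ij}^2)=\sigma_{ij}^2$. The variables $g_ig_j^{-1}$, $i<j$, are pairwise independent, and the mean and variance of $T$ follow.

As $u_i+v_i\ge4/5$, at least $\lceil p/2\rceil\ge2$ indices have $u_i\ge2/5$, or at least that many have $v_i\ge2/5$. In both cases $\sigma^2\ge cp^2/n^2$.
\end{proof}

From now on, write
\[
\xi_{ij}=\frac{r_{ij}^2-1/(n-1)}{\sigma},\qquad s_{ij}=\frac{\sigma_{ij}}{\sigma},\qquad W^*=\frac{T^*-p-p(p-1)/(n-1)}{2\sigma}.
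\]
Thus $W=\sum_{i<j}\xi_{ij}$, $\sum_{i<j}s_{ij}^2=1$ and $|\xi_{ij}|\le1/\sigma$. The variable $W^*$ is a sum of conditionally independent copies of the $\xi_{ij}$. The Berry--Esseen inequality, in its form without third moments \citep[Chapter 5]{petrov1995}, gives
\begin{equation}\label{eq:BE}
d_\cF(W^*,\cN)\le C\Lambda\le\frac C\sigma,\qquad\text{where }\Lambda=\sum_{i<j}\E\big(\psi(\xi_{ij})\mid\cF\big)\le1 .
\end{equation}

\begin{proof}[Proof of \eqref{eq:unif}]
We have $\E(\xi_{ij}\mid g_i)=\E(\xi_{ij}\mid g_j)=0$. So $W$ is a degenerate, not necessarily symmetric, $U$-statistic of order two with variance one. For such statistics, Theorem 2.1 of \citet{dobler2024} states that
\[
d_\cF(W,\cN)\le C\big(|\E W^4-3|^{1/2}+\varrho\big),\qquad\varrho^2=\max_i\sum_{j\ne i}s_{ij}^2 .
\]

Expand $\E W^4$ as a sum over multigraphs with four edges. A term vanishes if some vertex has degree one. Quadruple edges contribute at most $\sigma^{-2}$. By pairwise independence, pairs of double edges contribute $3-3\sum_{i<j}s_{ij}^4=3+O(\sigma^{-2})$. There remain the triangles with one doubled edge and the four-cycles.

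As a function on $\Sym_n$, each $\xi_{ij}$ involves only representations of dimension at least $n-1$. By Lemma \ref{lem:gowers} and duality,
\[
\|\E(\xi_{ik}\xi_{kj}\mid g_i,g_j)\|_2\le s_{ik}s_{kj}/\sqrt{n-1}.
\]
Also $\|\xi_{ij}^2\|_2\le s_{ij}/\sigma$. Let $\mathbf s=(s_{ij})$, a symmetric matrix with zero diagonal and $\|\mathbf s\|_F^2=2$. The triangles contribute at most $C\tr(\mathbf s^3)/(\sigma\sqrt n)$ in absolute value, and the four-cycles at most $C\tr(\mathbf s^4)/n$. Hence $|\E W^4-3|\le C(\sigma^{-2}+n^{-1})$.

Next, let $u=\sum_ju_j$. Since $\sigma^2\ge(u^2-u)/(2n)$, we have $u^2\le2(u^2-u)+1\le4n\sigma^2+1$. Together with $p\le Cn\sigma$, this yields
\[
\varrho^2\le\frac C{\sigma^2}\left(\frac un+\frac p{n^2}\right)\le C\left(\frac1{\sigma\sqrt n}+\frac1{n\sigma^2}+\frac1{n\sigma}\right)\le C(\sigma^{-2}+n^{-1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
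If $p\ge n^{3/2}$, then \eqref{eq:unif} and \eqref{eq:BE} give $d_\cF(T,T^*)\le Cn^{-1/2}$.

Let $p\le n^2$. Condition on the signs of the $g_i$, and write $g_i=\tau_ig_i'$, where $\tau_i$ is the identity or a fixed transposition and the $g_i'$ are i.i.d.\ uniform on $\Alt_n$. Apply Proposition \ref{prop:pairs} to $f_{ij}(g)=2\rho_{ij}(\tau_ig\tau_j^{-1})^2$. It shows that $T-p$ is within $C\delta_n$ of a sum of independent terms. Each term has the law of $2\rho_{ij}(g)^2$ given a value of $\sgn(g)$. By Lemma \ref{lem:parity}, removing these conditions one at a time costs at most $Cp^2n^{-5}\le C/n$ in total. Averaging over the signs proves the upper bound.

For the lower bound, first let every $\X_i$ be a spike, with its nonzero entry at position $k_i$. Then $\xi_{ij}$ is a positive constant times $\one\{k_i=k_j\}-1/n$. Consequently
\[
W=\frac{\chi^2-(n-1)}{\sqrt{2(n-1)(1-1/p)}},
\]
where $\chi^2$ is Pearson's goodness-of-fit statistic for the uniform sample $k_1,\dots,k_p$. Let $p\to\infty$ with $n$ fixed. Then $W$ tends in law to a standardized $\chi^2_{n-1}$ variable, while $W^*$ tends to $\cN$. By the Edgeworth expansion, these two limits are at distance at least $cn^{-1/2}$ for large $n$.

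Finally, for fixed $n$ and $p$, take i.i.d.\ Pareto entries with index $\alpha\downarrow0$. The ratio of the two largest entries of $\X_i$ tends to infinity, so the laws of $T$ and $T^*$ converge weakly to those for spikes. As $d$ is lower semicontinuous under weak convergence, it suffices to take $p$ large and then $\alpha$ small.
\end{proof}

\section{Proofs for the central limit theorems}\label{sec:proofclt}
The function $\psi$ is even, convex, and increasing on $[0,\infty)$, and $\psi(2u)\le8\psi(u)$. We first compare $L$ with the quantity $\Lambda$ in \eqref{eq:BE}. The argument uses the exchangeable pair method for moment bounds, as in \citet{chatterjee2007}.

\begin{lemma}\label{lem:L}
We have $c\,(L+1/p)\le\Lambda+1/p\le C(L+1/p)$. In particular, $L\le C$.
\end{lemma}

\begin{proof}
Work conditionally on $\cF$. Put $\Psi(u)=\psi(u^2/\sigma)$ and $\mu=1/((n-1)\sigma)\le C/p$. Since $\xi_{ij}=r_{ij}^2/\sigma-\mu$ and $p^2\psi(\mu)\le C/p$, it suffices to prove, for each pair $i<j$, that
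\begin{equation}\label{eq:ros}
\frac cn\sum_{k,l}\Psi(a_{kl})\le\E\Psi(r_{ij})\le\frac Cn\sum_{k,l}\Psi(a_{kl})+\frac{C}{p^3},\qquad a_{kl}=y_{jk}y_{il}.
\end{equation}
For a matrix $b$ with zero row and column sums, let $R=\sum_kb_{k,g(k)}$ with $g$ uniform on $\Sym_n$. Obtain $R'$ by exchanging $g(k)$ and $g(k')$, where $k,k'$ are independent and uniform on $[n]$. The pair $(R,R')$ is exchangeable and $\E(R-R'\mid g)=2R/n$. Hence, for any function $F$,
\begin{equation}\label{eq:pair}
\E RF(R)=\frac n4\,\E(R-R')(F(R)-F(R')).
\end{equation}

For the lower bound take $b=a$ and $F(u)=\Psi(u)/u$. This function is odd, and $F(u)/u$ increases on $(0,\infty)$. So $F(u)-F(v)\ge F((u-v)/2)$ for $u>v$, and \eqref{eq:pair} gives $\E\Psi(R)\ge\frac n2\E\Psi((R-R')/2)$. Given $k$ and $g(k)=l$, the difference $R-R'=(y_{jk}-y_{jk'})(y_{il}-y_{i,g(k')})$ has mean $\frac n{n-1}a_{kl}$. Jensen's inequality now gives the lower bound in \eqref{eq:ros}.

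For the upper bound, let $m_q(b)=n^{-1}\sum_{k,l}|b_{kl}|^q$ and $Z=\sum_kb_{k,g(k)}^2$. Then $n\E((R-R')^2\mid g)\le8(Z+\E Z)$. For $q\in\{4,6\}$, identity \eqref{eq:pair} with $F(u)=u^{q-1}$ yields $\E R^q\le C\,\E[(Z+\E Z)R^{q-2}]$. By H\"older's inequality, $\E R^q\le C\,\E Z^{q/2}$. Expanding the powers of $Z$ and using $m_2m_4\le m_2^{3/2}m_6^{1/2}$, we get
\[
\E R^q\le C\big(m_2(b)^{q/2}+m_q(b)\big).
\]
Write $a=a'+a''$, where $a'$ keeps the entries with $a_{kl}^2\le\sigma$. Then $a=\bH a'\bH+\bH a''\bH$, and this double centering multiplies $m_q$ by at most $4^q$. Let $R_1$ and $R_2$ be the sums belonging to the two parts. Since $\Psi(R_1+R_2)\le C(R_1^6/\sigma^3+R_2^4/\sigma^2)$,
\[
\E\Psi(r_{ij})\le C\sigma^{-3}\big(m_2(a')^3+m_6(a')\big)+C\sigma^{-2}\big(m_2(a'')^2+m_4(a'')\big).
\]
Here $m_2(a')$ and $m_2(a'')$ are at most $1/n$, and $m_2(a'')^2\le m_4(a'')/(n\sigma)\le Cm_4(a'')$. As $n\sigma\ge cp$ and $\Psi(u)\ge\frac12\min(u^6/\sigma^3,u^4/\sigma^2)$, the upper bound in \eqref{eq:ros} follows.
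\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
The upper bounds follow from Theorem \ref{thm:main}, \eqref{eq:BE} and Lemma \ref{lem:L}.

For the lower bound we may assume that $p$ is large, since $L\le C$. Then $\xi_{ij}\ge-\mu\ge-1$. Condition on $\cF$ and write $W^*=\sum_e\xi_e$, now with independent summands indexed by the pairs $e$. Put $W_e=W^*-\xi_e$. From $\E e^{-2\xi_e}\le1+Cs_e^2$ and Jensen's inequality,
\[
\E e^{-2W_e}\le C,\qquad1\le\E e^{-W_e}\le C .
\]
Fix a smooth function $\chi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Let $f(w)=\chi(w+M)e^{-w}$ and $G_e(u)=\E f(W_e+u)$. We have $|f''(w)-e^{-w}|\le Ce^{-M}e^{-2w}$. So we can choose $M$, as an absolute constant, such that
\[
\tfrac12e^{-u}\le G_e''(u)\le C\qquad\text{for }u\ge-1 .
\]
For $h(w)=wf(w)-f'(w)$, independence gives
\[
\E(h(W^*)\mid\cF)=\sum_e\Big\{\E\,\xi_e\big(G_e(\xi_e)-G_e(0)-\xi_eG_e'(0)\big)-s_e^2\,\E\big(G_e'(\xi_e)-G_e'(0)\big)\Big\}.
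\]
When $\xi_e\ge0$, the first integrand is at least $\frac12\xi_e(e^{-\xi_e}-1+\xi_e)\ge c\psi(\xi_e)$. When $\xi_e<0$, it is at least $-C\mu\xi_e^2$, and $\psi(\xi_e)\le\mu\xi_e^2$. The second expectation is at most $C\E|\xi_e|\le2C\mu$ in absolute value. Therefore
\[
\E(h(W^*)\mid\cF)\ge c\Lambda-C/p .
\]
The function $h$ is fixed and has bounded variation, and $\E h(\cN)=0$. Taking unconditional expectations, we find $c\,\E\Lambda-C/p\le Cd(W^*,\cN)$. Theorem \ref{thm:main} and Lemma \ref{lem:L} complete the proof of \eqref{eq:two}. Statement (i) follows because $L$ is bounded.

For (ii), the statistic equals $\tau W$ with $\tau^2=\sigma^2/\E\sigma^2$. By (i) and Slutsky's theorem, we only need to show that $\tau W\stackrel d\to\cN$ forces $\tau\stackrel P\to1$. In that case $\tau W^*\stackrel d\to\cN$ by Theorem \ref{thm:main}. The summands satisfy $\tau\xi_e\ge-\mu_0$, where $\mu_0=\tau\mu\le C/p$ is deterministic. Consider the random measure
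\[
\nu_n(dx)=\sum_e\E\big((\tau\xi_e)^2\one\{\tau\xi_e\in dx\}\mid\cF\big)
\]
on the compact interval $[-1,\infty]$. Its total mass $\tau^2$ has mean one. So every subsequence has a further subsequence along which $\nu_n$ converges in law to a random measure $\nu$ on $[0,\infty]$, and $\E\nu([0,\infty])\le1$.

Let $\phi_e$ be the conditional characteristic function of $\tau\xi_e$. Then $|\phi_e(t)-1|\le2|t|\mu_0$ and $\sum_e|\phi_e(t)-1|\le t^2\tau^2/2$. Hence $\prod_e\phi_e-\exp\sum_e(\phi_e-1)\to0$ in mean for each $t$, and we obtain
\[
e^{-t^2/2}=\E\exp\int_{[0,\infty)}\frac{e^{\mathrm itx}-1-\mathrm itx}{x^2}\,\nu(dx).
\]
Thus $\cN$ is a mixture of centered infinitely divisible laws with variance $v=\nu([0,\infty))$. Such a law has fourth moment at least $3v^2$. So $\E v=1$ and $\E v^2\le1$, which gives $v=1$ and $\nu(\{\infty\})=0$ almost surely. Hence $\tau^2\to1$ in probability.
\end{proof}

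\begin{proof}[Proof of Theorem \ref{thm:unif}]
Only the lower bound remains. Let $m=\max(2,\lceil p/\sqrt n\rceil)$ of the vectors $\X_i$ be spikes. Let the others be uniform permutations of $(1,\dots,n)$, for which $\kappa_i\le C/n$. Then $K\le Cm$ and
\[
\sigma^2\le C\left(\frac{K^2}{n}+\frac{p^2}{n^2}\right)\le\frac{Cm^2}{n}\le C\left(1+\frac pn\right)^2 .
\]
For a spike, $\max_kY_{ik}^2\ge1/2$. Therefore
\[
L\ge\frac1n\binom m2\psi\left(\frac1{4\sigma}\right)\ge\frac{cm^2}{n\sigma^2(1+\sigma)}\ge c\min(1,n/p),
\]
and \eqref{eq:two} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:det}]
Since $1/n\le\kappa_i\le1$, we have $\sigma_{ij}^2=\kappa_i\kappa_j/n+2/n^2+O((\kappa_i+\kappa_j)/n^2)$. Summing, and using $pK/n^2\le C\widehat V/\sqrt n$, we get
\begin{equation}\label{eq:sigmaV}
4\sigma^2=\widehat V\big(1+O(n^{-1/2}+p^{-1})\big)-\frac2n\sum_i\kappa_i^2 .
\end{equation}
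Also $\psi(u)\le u^2\min(1,1/\sigma)$ for $0\le u\le1/\sigma$, so
\begin{equation}\label{eq:Lbound}
L\le\frac{K^2}{2n\sigma^2}\min(1,1/\sigma).
\end{equation}
By passing to subsequences, we may assume that one of the two terms in \eqref{eq:cond} tends to zero.

If $n\beta^2/p^2\to0$, then $K^2/n=o_P(p^2/n^2)$ by Markov's inequality, and $\sum_i\kappa_i^2\le K^2$. If $V_n\to\infty$, we use
\[
\frac1n\Big(\var(K)+\E\sum_i\kappa_i^2\Big)\le\frac{2\beta}n\le2\sqrt{V_n/n}=o(V_n).
\]
In both cases $\widehat V/V_n\stackrel P\to1$. Then $4\sigma^2/V_n\stackrel P\to1$ by \eqref{eq:sigmaV}, and $L\stackrel P\to0$ by \eqref{eq:Lbound}. Theorem \ref{thm:clt}(i) and Slutsky's theorem finish the proof.
\end{proof}

\end{document}
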